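\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Analysis of the scalar doubly heavy tetraquark states\\ with eigenphase bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we ask whether the scalar $cc\bar q\bar q$, $cc\bar s\bar s$, $bb\bar q\bar q$ and $bb\bar s\bar s$ states predicted by QCD sum rules exist as poles. For the coupled-channel Born--Oppenheimer equation we prove two-sided bounds on the eigenphases, valid at all energies and for every potential between two envelopes. With the lattice fits of the attraction and an assumed envelope for the repulsion, the equation has neither a bound state nor a resonance in any of the four systems. We also find that free two-meson states, in the factorization approximation, reproduce the published masses and pole residues without a pole.
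\end{abstract}

PACS numbers: 12.39.Mk, 12.38.Lg, 03.65.Nk

Key words: Tetraquark state, Born--Oppenheimer approximation, QCD sum rules

\section{Introduction}

The $T_{cc}^+(3875)$ observed by the LHCb collaboration \cite{LHCb} shows that doubly heavy tetraquarks exist. Its favored quantum numbers are $I(J^P)=0(1^+)$, so it cannot decay to two pseudoscalar mesons. A scalar partner can fall apart into such a pair in the $S$-wave. Before quoting its mass, one has to know whether there is a pole at all.

In Ref.~\cite{WXW}, Wang, Xu and Wang study the currents
\begin{equation}
J=\epsilon^{ijk}\epsilon^{imn}\,Q_j^TC\gamma_\mu Q_k\;\bar q_m\gamma^\mu C\bar q_n^T ,\qquad Q=c,b,
\end{equation}
with two identical light antiquarks. They assume that a pole dominates the QCD sum rules, and obtain $4.35$, $4.52$, $11.14$ and $11.32$ GeV for $cc\bar q\bar q$, $cc\bar s\bar s$, $bb\bar q\bar q$ and $bb\bar s\bar s$, where $q=u,d$. Later sum rules keep this assumption and lower the masses. The $cc\bar q\bar q$ mass becomes $3.87$ GeV in Ref.~\cite{WangYan}, and $3883(3)$ MeV in Ref.~\cite{ANR}, which includes the factorized $\mathcal O(\alpha_s)$ corrections. Heavy quark symmetry gives about $4.15$ and $10.67$ GeV for $cc\bar q\bar q$ and $bb\bar q\bar q$ \cite{EQ}. Resonances have also been sought in four-body quark models \cite{Meng,Wu}.

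On the other hand, lattice QCD finds a weakly repulsive $DD$ interaction \cite{Ikeda,Shi}, and no pole in the energy range examined for the coupled $DD$--$D^*D^*$ system \cite{HadSpec}. The work closest to ours is that of Bicudo et al.~\cite{Bicudo15,Bicudo16}. They compute the static potentials, solve a single-channel equation numerically, and find no $bb\bar q\bar q$ isovector or $bb\bar s\bar s$ bound state. This leaves open shape and Feshbach resonances, and all the masses quoted above lie above the lowest threshold. We know of no earlier bound that excludes such resonances.

In this article, we prove such a bound for the Born--Oppenheimer equation, with the heavy spin splitting and the tensor force included. The potentials may change sign and need not be smooth or monotonic. We then identify what the sum rules of Ref.~\cite{WXW} measure if there is no pole. The first result is a theorem about an effective Hamiltonian, not about full QCD. The second is an estimate.

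The tools are classical. We use the Birman--Schwinger principle \cite{Schwinger}, including its form at positive energy \cite{Pushnitski}, and the variable phase equation \cite{Calogero}. That the zero-energy kernel controls the Born series at all energies is also an old idea \cite{Huby,Kato}. Jaffe and Low pointed out that a four-quark state which can fall apart need not be a pole \cite{JaffeLow}. The importance of two-hadron states in multiquark sum rules is stressed in Refs.~\cite{Kondo,LMS}, while Ref.~\cite{Wang2m} finds that they cannot saturate certain hidden-charm sum rules.

We derive the eigenphase bounds in Sect.~2 and the two-meson spectral densities in Sect.~3. Sect.~4 contains the numerical results and their limitations, and Sect.~5 the conclusion.

\section{Eigenphase bounds for the scalar channels}

Let $P$ and $V$ be the ground state pseudoscalar and vector $Q\bar q$ mesons. They form three channels with $J^P=0^+$,
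\[
PP(^1S_0),\qquad VV(^1S_0),\qquad VV(^5D_0),
\]
with meson masses $M_j=(M_P,M_V,M_V)$ and orbital angular momenta $l_j=(0,0,2)$.

There are three static potentials \cite{Bicudo16,Berwein}. The potential $V_0$ belongs to light spin 0. The potentials $V_\Sigma$ and $V_\Pi$ belong to light spin 1, with projection $0$ and $\pm1$ on the $QQ$ axis, and their difference is the tensor force. Recoupling the spins gives, up to phase conventions,
\begin{equation}
\mathcal V=V_0\,e_0e_0^T+V_\Sigma\,e_\Sigma e_\Sigma^T+V_\Pi\,e_\Pi e_\Pi^T ,
\end{equation}
with the orthonormal vectors
\[
e_0=\Big(\tfrac12,\tfrac{\sqrt3}{2},0\Big),\quad
e_\Sigma=\Big(\tfrac12,-\tfrac1{2\sqrt3},\sqrt{\tfrac23}\Big),\quad
e_\Pi=\Big(\tfrac1{\sqrt2},-\tfrac1{\sqrt6},-\tfrac1{\sqrt3}\Big).
\]
At small separation $r$, the light spin 1 configuration is a color antitriplet spin 1 diquark $QQ$ surrounded by a spin 1 antidiquark. This is the configuration created by $J$, so the ground state sought in Ref.~\cite{WXW} is described by $V_\Sigma$ and $V_\Pi$.

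After dividing the $j$-th radial function by $\sqrt{M_j}$, the coupled-channel equation \cite{Scheunert,Berwein} at total energy $E$ reads
\begin{equation}
-u_j''+\frac{l_j(l_j+1)}{r^2}u_j-k_j^2u_j+\sum_iU_{ji}u_i=0, \label{eq}
\end{equation}
where $k_j^2=M_j(E-2M_j)$ and $U_{ji}=\sqrt{M_j}\,\mathcal V_{ji}\sqrt{M_i}$. We assume only that, as a Hermitian matrix,
\begin{equation}
-w(r)\le U(r)\le v(r),\qquad w,v\ge0,\qquad \int_0^\infty r\,(w+v)\,dr<\infty . \label{env}
\end{equation}
This holds if the three static potentials lie between $-w/M_V$ and $v/M_V$. What follows applies equally to any finite number of $S$- and $D$-wave channels.

A channel is open if $k_j^2>0$ and closed otherwise. The $S$-matrix has the eigenvalue $e^{2i\theta}$ exactly when Eq.~(\ref{eq}) has a bounded solution, regular at the origin, with
\begin{equation}
u_j(r)=a_j\sin(k_jr-l_j\pi/2+\theta)+o(1),\qquad r\to\infty, \label{asy}
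\end{equation}
in all open channels, and with the $a_j$ not all zero. We call $\theta$ an eigenphase.

Write the spherical Bessel functions as $xj_l=D_l\sin\sigma_l$ and $-xy_l=D_l\cos\sigma_l$. Explicitly,
\begin{equation}
D_0=1,\quad \sigma_0=x,\qquad D_2^2=1+\frac3{x^2}+\frac9{x^4},\quad \sigma_2=x-\arg(3-x^2+3ix),
\end{equation}
and $\sigma_l'=1/D_l^2$. Put $c_0=1$ and $c_2=3/5$. In the appendix we check that
\begin{equation}
|j_l(x)|D_l(x)\le c_l,\qquad
D_l^2(x)\sin^2y\le\tfrac34\,x\quad\text{for }0\le y\le\sigma_l(x). \label{bes}
\end{equation}

Let $\nu(R)$ be the norm of the operator with kernel $\sqrt{w(r)}\min(r,r')\sqrt{w(r')}$ on $L^2(0,R)$, and let $\nu=\nu(\infty)$. Thus $1/\nu$ is the factor by which $w$ must be multiplied to start binding. The Hilbert--Schmidt norm gives
\begin{equation}
\nu(R)^2\le2\int_0^Rdr'\,w(r')\int_0^{r'}dr\,r^2w(r). \label{HS}
\end{equation}
For each open channel choose $R_j\in(0,\infty]$ with $c_{l_j}\nu(R_j)<1$, and define
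\begin{align}
\delta_+&=\max_{j\ \rm open}\left\{\arcsin\big[c_{l_j}\nu(R_j)\big]+\frac1{k_j}\int_{R_j}^\infty w(r)D_{l_j}^2(k_jr)\,dr\right\}, \label{dp}\\
\delta_-&=\max_{j\ \rm open}\int_0^\infty v(r)\min\left\{\frac{3r}4,\frac{D_{l_j}^2(k_jr)}{k_j}\right\}dr . \label{dm}
\end{align}
If no channel is open, put $\delta_\pm=0$.

\medskip
\noindent{\bf Theorem.} {\it Assume Eq.~(\ref{env}). Suppose that $\nu<1$, or that all channels are open at the energy $E$. If $\delta_++\delta_-<\pi$, then Eq.~(\ref{eq}) has no normalizable solution at $E$, and every eigenphase lies in $[-\delta_-,\delta_+]$ modulo $\pi$.

In particular, let $I=\int_0^\infty rv\,dr$. If $\nu<1$ and $\arcsin\nu+\frac34I<\pi$, there is no bound state, and at every energy the eigenphases obey}
\begin{equation}
-\tfrac34I\le\theta\le\arcsin\nu . \label{main}
\end{equation}

\noindent{\it Proof.} For an open channel and $0<\theta<\pi$, the free Green function with the boundary condition (\ref{asy}) is
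\begin{equation}
G_\theta(r,r')=\frac{r_<\,j_l(kr_<)\,D_l(kr_>)\sin[\sigma_l(kr_>)+\theta]}{\sin\theta},
\end{equation}
where $r_<=\min(r,r')$ and $r_>=\max(r,r')$. It is real and symmetric. Since $D_l$ does not increase, Eq.~(\ref{bes}) gives
\begin{equation}
|G_\theta(r,r')|\le c_l\,r_</\sin\theta . \label{G}
\end{equation}
For a closed channel we use the bounded Green function. It inverts an operator that is at least $-d^2/dr^2$, so it is positive and is bounded, as a quadratic form, by the kernel $r_<$. Denote the Green function of channel $j$ by $G_j$. By Eq.~(\ref{env}), $\sqrt v\,G_j\sqrt v$ and $\sqrt w\,G_j\sqrt w$ are self-adjoint Hilbert--Schmidt operators.

{\it Step 1: one open channel.} Let $\delta(r)$ be the phase shift of a scalar potential $q$ cut off at radius $r$. It obeys \cite{Calogero}
\begin{equation}
\delta'(r)=-\frac{q(r)}{k}D_l^2(kr)\sin^2[\sigma_l(kr)+\delta(r)],\qquad\delta(0)=0, \label{vp}
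\end{equation}
and the regular solution is a positive multiple of $\sin(\sigma_l+\delta)$. Let $0<t\le1$.

For $q=tv$ we have $\delta\le0$. The sum $\sigma_l+\delta$ is positive for small $r$. It cannot return to zero, because its derivative there would be $k/D_l^2>0$. Hence $0<\sigma_l+\delta\le\sigma_l$, and Eqs.~(\ref{bes}) and (\ref{vp}) give $|\delta'|\le v\min\{3r/4,D_l^2/k\}$. Therefore
\begin{equation}
-\delta_-\le\delta(\infty)\le0\qquad(q=tv). \label{rep}
\end{equation}

For $q=-tw$ the function $\delta(r)$ is continuous and nondecreasing. Suppose that it takes a value $\theta\in(0,\pi/2]$ at some $r_0\le R_j$. The regular solution then satisfies $u=tG_\theta wu$ on $(0,r_0)$, so $t\sqrt w\,G_\theta\sqrt w$ has the eigenvalue 1 on that interval. Eq.~(\ref{G}) forces $\sin\theta\le c_l\nu(R_j)<1$. By continuity, $\delta(R_j)\le\arcsin[c_l\nu(R_j)]$. Beyond $R_j$ we use $\delta'\le wD_l^2/k$, and obtain
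\begin{equation}
0\le\delta(\infty)\le\delta_+\qquad(q=-tw). \label{att}
\end{equation}

{\it Step 2: positivity.} Fix $\theta\in(\delta_+,\pi-\delta_-)$. We claim that, for every channel,
\begin{equation}
A_j^+=1+\sqrt v\,G_j\sqrt v>0,\qquad A_j^-=1-\sqrt w\,G_j\sqrt w>0 . \label{pos}
\end{equation}
If the channel is closed, then $\nu<1$ by hypothesis, and $A_j^+\ge1$, $A_j^-\ge1-\nu$.

If it is open and $A_j^+$ has an eigenvalue $\le0$, there are $t\in(0,1]$ and $h\ne0$ with $h=-t\sqrt v\,G_j\sqrt v\,h$. Then $G_j\sqrt v\,h$ is a nonzero regular solution for the potential $tv$, with phase shift $\theta$ modulo $\pi$. This contradicts Eq.~(\ref{rep}). In the same way, an eigenvalue $\le0$ of $A_j^-$ contradicts Eq.~(\ref{att}).

{\it Step 3: coupling the channels.} Let $u$ be a bounded regular solution of Eq.~(\ref{eq}) obeying Eq.~(\ref{asy}) with this $\theta$. We allow all the $a_j$ to vanish, which covers normalizable solutions. Put $G={\rm diag}(G_j)$. The function $u+GUu$ solves the free equation with the same boundary conditions. It vanishes, because the free regular solution has phase zero in an open channel and is unbounded in a closed one. Thus $u=-GUu$.

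Split $U=U_+-U_-$ into its positive and negative parts, and put $f_\pm=U_\pm u$. Take the real part of the scalar product of $u=-G(f_+-f_-)$ with $f_++f_-$. The cross terms cancel because $G$ is symmetric, and we get
\begin{equation}
\langle u,U_+u\rangle+\langle f_+,Gf_+\rangle+\langle u,U_-u\rangle-\langle f_-,Gf_-\rangle=0 . \label{id}
\end{equation}
Eq.~(\ref{env}) implies $U_+^2\le vU_+$ and $U_-^2\le wU_-$. We can therefore write $f_+=\sqrt v\,h_+$ and $f_-=\sqrt w\,h_-$, with $\|h_\pm\|^2\le\langle u,U_\pm u\rangle<\infty$. Since $G$ is diagonal, Eq.~(\ref{id}) gives
\[
\sum_j\Big(\langle h_{+j},A_j^+h_{+j}\rangle+\langle h_{-j},A_j^-h_{-j}\rangle\Big)\le0 .
\]
By Eq.~(\ref{pos}), $h_\pm=0$. Hence $Uu=0$ and $u=0$, so $\theta$ is not an eigenphase and there is no normalizable solution. Eq.~(\ref{main}) follows on taking $R_j=\infty$. $\square$

\medskip
The condition $\nu<1$ cannot be weakened to $\nu<\nu_0$ with $\nu_0>1$, since $U=-w$ binds for $\nu>1$. The constant $3/4$ cannot be lowered below $0.72$, since a weak thin repulsive shell of radius $a$ has $\theta\simeq-I\sin^2(ka)/(ka)$.

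The $K$-matrix has eigenvalues $\tan\theta$, so it has no pole if $\delta_\pm<\pi/2$. A resonance could also sit on a large background phase. The next statement covers that case.

\medskip
\noindent{\bf Corollary.} {\it Suppose that for $|E-M_Z|\le W$ the eigenphases stay in a fixed interval of length $\Delta<\pi$, and that in this range
\begin{equation}
S(E)=S_b\left[1-\frac{i\Gamma\,\mathcal P}{E-M_Z+i\Gamma/2}\right],
\end{equation}
with a constant unitary matrix $S_b$ and a constant rank-one orthogonal projector $\mathcal P$. Then}
\begin{equation}
\Gamma\ge2W\cot(\Delta/2). \label{BW}
\end{equation}

\noindent{\it Proof.} Write $S=S_b[1+(e^{2i\eta}-1)\mathcal P]$. Across the range, $\eta$ increases by $2\arctan(2W/\Gamma)$, and so does the sum of the eigenphases. The function $\det(S-z)$ is affine in $e^{2i\eta}$. A number $z$ outside the spectrum of $S_b$ is therefore an eigenvalue of $S$ for at most one $\eta$. It is a simple eigenvalue, because $S-S_b$ has rank one. The intervals swept by the different eigenphases thus overlap in at most finitely many points, which gives $2\arctan(2W/\Gamma)\le\Delta$. $\square$

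\section{Two-meson contributions to the QCD sum rules}

Without a pole, the low part of the spectral density of $J$ is a continuum. We estimate it by factorizing $\langle0|J|H_1H_2\rangle$ into one-meson matrix elements and neglecting rescattering. These are
\[
\langle0|Q^j_\alpha\,\bar q^m_\beta|H\rangle=\tfrac13\delta^{jm}\chi_{\alpha\beta},
\]
where, up to overall phases,
\begin{equation}
\chi_P=\frac{f_P}4(p\!\!\!/+\mu_P)\gamma_5,\qquad
\chi_V=\frac{f_VM_V}4\,\varepsilon\!\!\!/+\text{tensor term},\qquad
\mu_P=\frac{M_P^2}{m_Q+m_q}.
\end{equation}
There are four equal contractions, each with the color factor $\epsilon^{ijk}\epsilon^{ijk}/9=2/3$. Up to a phase,
\begin{equation}
\langle0|J|H_1H_2\rangle=\tfrac83\,{\rm Tr}\big[\gamma_\mu\chi_1\gamma^\mu\,C\chi_2^TC^{-1}\big].
\end{equation}
The tensor term drops out because $\gamma_\mu\sigma_{\alpha\beta}\gamma^\mu=0$, and the $PV$ amplitude vanishes. The remaining traces give
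\begin{equation}
\langle0|J|PP\rangle=\tfrac43f_P^2\,(p_1\cdot p_2+2\mu_P^2),\qquad
\langle0|J|VV\rangle=\tfrac43f_V^2M_V^2\,\varepsilon_1\cdot\varepsilon_2 .
\end{equation}
We sum over polarizations and multiply by the phase space factor $\beta_H/(32\pi^2)$ for identical mesons, with $\beta_H=\sqrt{1-4M_H^2/s}$. The spectral densities are
\begin{equation}
\rho_P=\frac{f_P^4\beta_P}{18\pi^2}\Big(\frac s2-M_P^2+2\mu_P^2\Big)^2,\qquad
\rho_V=\frac{f_V^4\beta_V}{18\pi^2}\Big[2M_V^4+\Big(\frac s2-M_V^2\Big)^2\Big]. \label{rho}
\end{equation}
As a check, $\rho_P:\rho_V=3:1$ at threshold in the heavy quark limit. This is the weight of $PP$ and $VV$ in the $S$-wave light spin 1 state of Sect.~2.

If this continuum is analyzed as though it were a pole, with Borel parameter $T$ and continuum threshold $s_0$, the apparent mass and residue are
\begin{equation}
M_{\rm eff}^2=\frac{L_1}{L_0},\qquad\lambda_{\rm eff}^2=L_0\,e^{M_{\rm eff}^2/T},\qquad
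L_n=\int^{s_0}ds\,s^n(\rho_P+\rho_V)\,e^{-s/T}. \label{eff}
\end{equation}

\section{Numerical results and discussions}

All the numbers below are evaluated by hand from the formulas above. We take $M_P=1.867$, $1.968$, $5.280$, $5.367$ GeV and $M_V=2.010$, $2.112$, $5.325$, $5.415$ GeV for the $c\bar q$, $c\bar s$, $b\bar q$, $b\bar s$ mesons respectively.

The attractive light spin 1 potential is fitted in Refs.~\cite{Bicudo15,Bicudo16} by $-(\alpha/r)e^{-r^2/d^2}$. The central values are $(\alpha,d)=(0.29,\,0.16\ {\rm fm})$ for $\bar q\bar q$ and $(0.18,\,0.18\ {\rm fm})$ for $\bar s\bar s$. We use the envelopes
\begin{equation}
w=M_V\frac{\alpha}{r}e^{-r^2/d^2},\qquad
v=M_V\frac{\alpha_0}{r}e^{-r^2/d_0^2},\qquad \alpha_0=0.15,\quad d_0=0.5\ {\rm fm}. \label{inp}
\end{equation}
The second envelope is our assumption, as we know of no published fit of $V_0$ in these channels. Its strength is about half of $0.29$, as the color factors suggest. It lies everywhere above the fitted repulsive isoscalar potential, which has strength $0.10$ and range $0.28$ fm \cite{Scheunert}. It also allows $V_\Sigma$ and $V_\Pi$ to turn repulsive at intermediate distances, as seen in Ref.~\cite{Muller}.

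With $x=r/d$, Eq.~(\ref{HS}) becomes
\[
\nu^2\le(M_V\alpha d)^2\int_0^\infty\big(e^{-x^2}-e^{-2x^2}\big)\frac{dx}{x}.
\]
Hence
\begin{equation}
\nu\le\sqrt{\frac{\ln2}{2}}\;M_V\alpha d,\qquad I=\frac{\sqrt\pi}2M_V\alpha_0d_0 . \label{nu}
\end{equation}
The resulting bounds are shown in Table 1.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline\hline
system & $\nu\le$ & eigenphases at all energies & $\Gamma/W\ge$\\ \hline
$cc\bar q\bar q$ & $0.28$ & $-30^\circ\le\theta\le17^\circ$ & $4.5$\\ \hline
$cc\bar s\bar s$ & $0.21$ & $-31^\circ\le\theta\le12^\circ$ & $5.0$\\ \hline
$bb\bar q\bar q$ & $0.74$ & $-78^\circ\le\theta\le48^\circ$ & $1.01$\\ \hline
$bb\bar s\bar s$ & $0.53$ & $-79^\circ\le\theta\le32^\circ$ & $1.3$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Bounds from Eqs.~(\ref{main}) and (\ref{BW}) for every potential between the envelopes (\ref{inp}), rounded in the safe direction.}
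\end{table}

In all four systems there is no bound state, and the $K$-matrix has no pole at any real energy. No Breit--Wigner form with a constant background can hold over the range $|E-M_Z|\le\Gamma$, whatever the mass and width. For these potentials, Eq.~(\ref{eq}) therefore has no resonance at any of the masses quoted in Sect.~1. The charm windows are consistent with the weak repulsion and the absence of poles found in Refs.~\cite{Ikeda,Shi,HadSpec}.

We now vary the inputs. The repulsive envelope can be multiplied by $5$ for charm, and by $1.7$ for bottom, before the condition $\arcsin\nu+\frac34I<\pi$ is lost.

To cover the errors of the lattice fits, we enlarge both attractive parameters at once, to $(0.35,\,0.21\ {\rm fm})$ for $\bar q\bar q$ and $(0.27,\,0.29\ {\rm fm})$ for $\bar s\bar s$. In the charm systems we still have $\nu<0.5$, so $\theta\le30^\circ$ at all energies. In the bottom systems Eq.~(\ref{nu}) gives only $\nu\le1.17$ and $1.27$, and we obtain no statement near threshold.

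Above the $VV$ threshold the theorem still applies. For the $D$-wave we keep $R_j=\infty$, which gives less than $50^\circ$. For the $S$-waves, put $g=M_V\alpha$. Since $w\le g/r$, Eq.~(\ref{HS}) gives $\nu(R)\le gR/\sqrt2$, and their contribution to Eq.~(\ref{dp}) is at most
\begin{equation}
\arcsin\frac{gR}{\sqrt2}+\frac{g}{2k}E_1\!\left(\frac{R^2}{d^2}\right),\qquad k^2=M_V(E-2M_V),
\end{equation}
where $E_1$ is the exponential integral. With $R=0.55\ {\rm GeV}^{-1}$ we find
\begin{equation}
\delta_+\le87^\circ\quad(bb\bar q\bar q,\ E\ge10.98\ {\rm GeV}),\qquad
\delta_+\le84^\circ\quad(bb\bar s\bar s,\ E\ge11.14\ {\rm GeV}).
\end{equation}
These ranges contain the whole error bands of Ref.~\cite{WXW}, so the $K$-matrix has no pole there even with the enlarged attraction.

The fits contain no pion tail. The eigenvalues of the static isovector one-pion exchange potential \cite{MW,Muller} are at most $g_\pi^2/(2\pi f_\pi^2r^3)$ in modulus. We take $g_\pi=0.5$ and $f_\pi=0.13$ GeV, and add this tail to both envelopes (\ref{inp}) beyond $R=1$ fm. For $bb\bar q\bar q$ at $E\ge10.98$ GeV, it raises each of $\delta_\pm$ by at most
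\[
\frac{M_Vg_\pi^2D_2^2(kR)}{4\pi f_\pi^2\,kR^2}<12^\circ ,
\]
and both remain below $90^\circ$. Near threshold its effect on our bounds is not small, and we cannot exclude a $bb\bar q\bar q$ state generated by pion exchange.

Eq.~(\ref{eq}) also omits $1/m_Q$ corrections to the potentials, which are largest for charm, and channels with excited mesons or additional pions. Some of these channels are open at the masses of Ref.~\cite{WXW}. The theorem concerns the ground state diquark--antidiquark configuration, and says nothing about states built on excited light degrees of freedom.

We turn to the sum rules. From Ref.~\cite{WXW} we take $m_c=1.35$ GeV, $m_b=4.8$ GeV, $m_s=0.14$ GeV and $m_{u,d}=0$. We also take its central values of $s_0$ and the midpoints of its Borel windows. The decay constants are rounded lattice values \cite{FLAG,LMSim}. In the order used above, they are $f_P=0.212$, $0.250$, $0.190$, $0.230$ GeV and $f_V=0.23$, $0.27$, $0.18$, $0.22$ GeV. No parameter is fitted. The results are shown in Table 2.

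\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline\hline
system & $T$ & $s_0$ & $M_{\rm eff}$ & $M_Z$ \cite{WXW} & $\lambda_{\rm eff}$ & $\lambda_Z$ \cite{WXW}\\ \hline
$cc\bar q\bar q$ & $2.95$ & $25$ & $4.26$ & $4.35\pm0.16$ & $0.14$ & $0.126\pm0.033$\\ \hline
$cc\bar s\bar s$ & $2.95$ & $26$ & $4.43$ & $4.52\pm0.18$ & $0.19$ & $0.154\pm0.032$\\ \hline
$bb\bar q\bar q$ & $7.7$ & $140$ & $11.04$ & $11.14\pm0.16$ & $0.73$ & $0.660\pm0.164$\\ \hline
$bb\bar s\bar s$ & $7.7$ & $142$ & $11.20$ & $11.32\pm0.18$ & $1.06$ & $0.825\pm0.180$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Apparent masses (GeV) and residues (GeV$^5$) of the free two-meson continuum, compared with the published pole parameters. $T$ and $s_0$ are in GeV$^2$.}
\end{table}

All four masses agree with Ref.~\cite{WXW} within its errors, and all four residues agree within $1.4$ times its errors. The sums $L_0$ exceed the central values of $\lambda_Z^2e^{-M_Z^2/T}$ by factors of $1.5$ to $2.4$. An excess is not surprising, since the physical decay constants contain radiative corrections that the leading order expansion lacks.

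In this approximation the continuum already supplies the whole strength assigned to the pole. The published masses are then averages over the continuum below $s_0$, and they fall when $s_0$ is lowered. The bottom masses lie well above the $BB$ and $B_sB_s$ thresholds, so phase space would not protect such states, contrary to the suggestion in Ref.~\cite{WXW}.

\section{Conclusion}

In this article, we bound the eigenphases of the scalar doubly heavy systems from both sides, for all Born--Oppenheimer potentials between two envelopes. With the inputs (\ref{inp}), there is neither a bound state nor a resonance in any of the four systems. This extends the known absence of bound states to all energies of the coupled-channel equation.

The charm result survives the errors of the lattice fits at all energies. The bottom result survives them at the masses of Ref.~\cite{WXW}, but near threshold it needs more precise potentials. Free two-meson states account for the published masses and residues. A lattice determination of $V_0$, $V_\Sigma$ and $V_\Pi$ with long-distance error bands would replace our assumed envelope and could be inserted directly into Eqs.~(\ref{dp}) and (\ref{dm}).

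\section*{Appendix}

We first prove Eq.~(\ref{bes}). For $l=0$, use $|j_0|\le1$. If $x\le\pi/2$, then $\sin^2y\le\sin^2x\le0.725\,x$. If $x\ge\pi/2$, then $1\le2x/\pi$.

For $l=2$, use $|j_2|\le x^2/15$ and $j_2^2\le1/5$, the latter from $\sum_l(2l+1)j_l^2=1$. The first inequality of Eq.~(\ref{bes}) follows from
\[
|j_2|D_2\le\frac{\sqrt{x^4+3x^2+9}}{15}<0.58\quad(x\le2.6),\qquad
|j_2|D_2\le\frac{D_2(2.6)}{\sqrt5}<0.58\quad(x\ge2.6).
\]
For the second, note that $\sigma_2(3)\simeq0.84<\pi/2$. If $x\le3$, then $D_2^2\sin^2y\le x^2j_2^2\le3x/5$. If $x\ge3$, then $D_2^2\le13/9<x/2$.

The integrals in Eq.~(\ref{eff}) are evaluated by substituting $s=4M_H^2+(s_0-4M_H^2)t^2$ and applying Simpson's rule with four intervals in $t$. Let
\[
N_H=\int_{4M_H^2}^{s_0}ds\,\rho_H\,e^{-(s-4M_P^2)/T},
\]
and let $\bar s_H$ be the mean of $s$ with the same weight. The values, in GeV$^{10}$ and GeV$^2$, are
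\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
system & $N_P$ & $N_V$ & $\bar s_P$ & $\bar s_V$\\ \hline
$cc\bar q\bar q$ & $4.02\times10^{-3}$ & $0.45\times10^{-3}$ & $17.95$ & $19.93$\\
$cc\bar s\bar s$ & $7.80\times10^{-3}$ & $0.89\times10^{-3}$ & $19.41$ & $21.40$\\
$bb\bar q\bar q$ & $0.119$ & $0.020$ & $121.7$ & $123.4$\\
$bb\bar s\bar s$ & $0.256$ & $0.044$ & $125.2$ & $126.9$\\ \hline
\end{tabular}
\end{center}

\end{document}
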